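\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\PSL}{\operatorname{PSL}(2,\mathbb{C})}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}

\title[Holonomy fibers in Teichm\"uller space]{Holonomy fibers in Teichm\"uller space determine the holonomy}
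\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a closed oriented surface $S$ of genus at least two. We prove that the holonomy $\rho$ of a complex projective structure on $S$ is determined by the set of marked Riemann surfaces on which $\rho$ is realized. Near a maximally noded surface with loxodromic nodes, we describe this set exactly: in each sector it consists of finitely many lattices produced by $2\pi$-grafting. No discreteness or genericity of $\rho$ is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $S$ denotes a closed oriented surface of genus $g\ge 2$, and $d=3g-3$. Given $\rho\colon\pi_1(S)\to\PSL$, write $\PP_\rho$ for the set of marked projective structures on $S$ whose holonomy is conjugate to $\rho$. This set is nonempty exactly when $\rho$ is non-elementary and lifts to $\operatorname{SL}(2,\C)$ \cite{GKM}.

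Forgetting the projective charts sends $\PP_\rho$ injectively onto a discrete subset $\TT_\rho$ of the Teichm\"uller space $\TT$ (see \cite[\S1]{BG}). Thus $\TT_\rho$ consists of the marked Riemann surfaces that carry a holomorphic Schwarzian equation with monodromy $\rho$.

\begin{question}[Hubbard {\cite[p.~274]{Hu}}; see {\cite[\S1]{BG}}]\label{Q}
Describe the subset $\TT_\rho$ of $\TT$.
\end{question}

Most of what is known about $\PP_\rho$ comes from grafting. Goldman \cite{Go} parametrized $\PP_\rho$ by multiloops for quasifuchsian $\rho$. Baba \cite{B1,B2} proved that grafts and ungrafts connect $\PP_\rho$ for generic $\rho$, and that the bending laminations of $\PP_\rho$ are projectively dense for every holonomy $\rho$. Concerning Question~\ref{Q}, Baba and Gupta \cite{BG} proved that $\TT_\rho$ always has dense image in the moduli space. These density theorems describe features that all fibers share. We show that, nevertheless, $\TT_\rho$ is a complete invariant of $\rho$.

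\begin{theorem}\label{main}
Let $\rho,\rho'\colon\pi_1(S)\to\PSL$ be holonomies of projective structures on $S$. If all but finitely many points of $\TT_\rho$ belong to $\TT_{\rho'}$, then $\rho$ and $\rho'$ are conjugate.
\end{theorem}

In particular, no set $\TT_\rho$ is properly contained in another, and a mapping class preserves $\TT_\rho$ if and only if it fixes the conjugacy class of $\rho$.

A small part of $\TT_\rho$ already determines $\rho$. Let $M=\ell_1\cup\dots\cup\ell_d$ be a maximal multiloop, that is, a pants decomposition. If $M$ is admissible on a projective structure $C$ and $n\in\N^d$, let $\Gr_n(C)$ be the result of grafting $n_j$ times along each $\ell_j$. Let $\gr_n(C)\in\TT$ be its conformal structure. Densities of subsets of $\N^d$ are computed in the cubes $[0,N]^d$.

\begin{theorem}\label{density}
Let $M$ be a maximal multiloop with non-separating components that is admissible on $C\in\PP_\rho$. Let $\rho'$ be a representation that is loxodromic on the components of $M$. If $\rho'$ is not conjugate to $\rho$, then
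\[
\{\,n\in\N^d : \gr_n(C)\in\TT_{\rho'}\,\}
\]
has density zero.
\end{theorem}

Distinct fibers can share infinitely many points. For example, take two Schottky uniformizations of one marked surface $X$ whose kernels are different but contain a common essential simple loop. The Dehn twist along this loop fixes both holonomies, so the orbit of $X$ lies in both fibers.

Theorem~\ref{density} rests on an answer to Question~\ref{Q} near the noded surface obtained by pinching $M$. There $\TT$ has plumbing coordinates $s=(s_1,\dots,s_d)$, in which the $j$-th node is opened by the equation $xy=e^{2\pi i s_j}$ (\S\ref{noded}). A \emph{sector} is a region of the form
\begin{equation}\label{sector}
\Im s_j\ge R,\qquad |s_k|\le K\Im s_j\qquad(1\le j,k\le d),
\end{equation}
where $R$ is large and $K$ is arbitrary. Two systems of plumbing coordinates differ by a bounded amount, so this notion does not essentially depend on the system. Let $\U\subset\C$ be the upper half-plane.

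\begin{theorem}\label{lattice}
Let $\rho$ be loxodromic on the components of a maximal multiloop $M$, and fix a sector. Then there are finitely many $C_1,\dots,C_m\in\PP_\rho$, on each of which $M$ is admissible, with the following properties.
\begin{itemize}
\item[(i)] With finitely many exceptions, every structure in $\PP_\rho$ lying over the sector has the form $\Gr_n(C_k)$.
\item[(ii)] For each $k$ there are $a\in\U^d$, $s^0\in\C^d$ and a system of plumbing coordinates in which $\gr_n(C_k)$ has coordinates exactly
\[
(s^0_1-n_1/a_1,\ \dots,\ s^0_d-n_d/a_d)\qquad(n\in\N^d).
\]
\end{itemize}
\end{theorem}

Part (i) is a local version of Goldman's theorem for arbitrary holonomy. We do not obtain a global parametrization of $\PP_\rho$, and Question~\ref{Q} is answered here only in sectors.

Several ingredients have appeared before. Gallo, Kapovich and Marden \cite{GKM} construct projective structures from pairs of pants. Baba \cite[Part~2]{B2} studies iterated grafting by attaching half-infinite cylinders, and he finds the limit in Thurston coordinates. Expansions of Schwarzian equations near a noded surface in complex Fenchel--Nielsen coordinates are standard in mathematical physics \cite{NRS,HK}. For the sixth Painlev\'e equation, the asymptotics of the poles near a critical point, which are an analogue of part (ii), were found by Guzzetti \cite{Gu}. Our estimate in \S\ref{bounds} combines inequalities of Anderson \cite{An} and Tanigawa \cite{Ta}.

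\subsection{Outline of the proof of Theorem~\ref{main}}

\emph{Part 1.} In \S\ref{models} we plumb hypergeometric pairs of pants, using the local coordinates $w$ in which the developing maps are powers $w^a$. In the resulting chart of $\TT$, grafting is a translation. In \S\ref{bounds} we bound the $L^1$-norm of the Schwarzian of a structure in $\PP_\rho$. Over a sector, this bound is comparable to the length of each neck. Hence the structures subconverge on the noded surface, and in \S\ref{classification} the inverse function theorem identifies them with the plumbed ones.

\emph{Part 2.} Suppose that two lattices, each given in its own chart, share a set of positive density. In \S\ref{common} we show that the change of charts is linear in the parameters $e^{2\pi i s_j}$. In \S\ref{linear}, a residue computation at the nodes shows that a linear change is possible only if the exponents $a$ agree. In \S\ref{proofs} we find a multiloop suited to both $\rho$ and $\rho'$, using Baba's density theorem.

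\section{Preliminaries}

We refer to \cite{Du} for background on projective structures.

\subsection{Projective structures}
A projective structure $C$ is given by a developing map $f\colon\tilde S\to\rs$, which is a local homeomorphism equivariant under the holonomy. The holonomy map is a local homeomorphism \cite{He}. Therefore $\PP_\rho$ is closed and discrete in the space of marked projective structures.

If $C$ and $C'$ lie on the same Riemann surface, then $C'-C$ denotes the Schwarzian derivative of the charts of $C'$ with respect to those of $C$. It is a holomorphic quadratic differential. The Schwarzian of $w^a$ is
\[
\delta(a)\,\frac{dw^2}{w^2},\qquad \delta(a)=\frac{1-a^2}{2}.
\]
More generally, around a pole of order at most two with leading coefficient $\delta(a)$, the holonomy has $\tr^2=4\cos^2\pi a$. It is loxodromic exactly when $a\notin\R$.

\subsection{Grafting}
A simple loop $\ell$ on $C$ is \emph{admissible} if its holonomy is loxodromic and $f$ is injective on a lift of $\ell$. Normalize the holonomy of $\ell$ to be $z\mapsto\lambda z$. Then $\ell$ embeds in the torus $\C^*/\langle\lambda\rangle$. To \emph{graft} along $\ell$ is to cut both $C$ and this torus along $\ell$ and to insert the resulting cylinder into $C$. Grafting preserves the holonomy \cite{Go}. A multiloop is admissible if its components are disjoint admissible loops.

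\subsection{Thurston coordinates}\label{thurston}
Each projective structure corresponds to a pair $C\cong(\tau,L)$ of a hyperbolic structure and a measured lamination. Bending $\tilde\tau$ along $L$ gives an equivariant map $\beta\colon\tilde\tau\to\h^3$ that is isometric on every leaf. The \emph{Thurston metric} at a point of $\tilde C$ is the infimum of the hyperbolic metrics of the round disks in $\tilde C$ containing that point. We write $\Area(C)$ for its total area, and $\Ext$ for extremal length.

\begin{theorem}[{\cite[\S3]{Ta}}; see also {\cite[\S4]{Du}}]\label{tanigawa}
If $C\cong(\tau,L)$ has conformal structure $X$, then
\[
\Area(C)=2\pi|\chi(S)|+\length_\tau(L),\qquad \Ext_X(L)\le\length_\tau(L).
\]
\end{theorem}

\begin{theorem}[Baba]\label{baba}
Suppose that $\PP_\rho\neq\emptyset$.
\begin{itemize}
\item[(i)] The projective classes of the nonzero laminations $L$ of the structures in $\PP_\rho$ are dense in $\PML$.
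\item[(ii)] If $C\cong(\tau,L)$ with $L\ne0$, then $[L]$ has a neighborhood in $\PML$ in which every multiloop is isotopic to an admissible multiloop on $C$.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem~1.3]{B2}. Part (ii) is the traintrack construction of \cite[\S7]{B1}, in the form given in \cite[\S3]{BG}; compare \cite[\S5]{B2}.

\subsection{Noded surfaces and plumbing}\label{noded}
Fix a maximal multiloop $M=\ell_1\cup\dots\cup\ell_d$. Let $Y$ be the stable curve obtained by collapsing its loops. The normalization of $Y$ is a union of spheres, each with three special points, and we call these spheres the \emph{components} of $Y$.

Choose local coordinates $x_j,y_j$ on the two branches of the $j$-th node, defined on disjoint disks of radius $2r$. For $t\in\C^d$ with $|t_j|<r^2$, delete the disks $|x_j|\le|t_j|/r$ and $|y_j|\le|t_j|/r$, and glue by $x_jy_j=t_j$. This gives the \emph{plumbing family} $X(t)$, with $X(0)=Y$. The annulus $|t_j|/r\le|x_j|\le r$ is the $j$-th \emph{neck}. Near the $j$-th node, the total space has coordinates $x_j$, $y_j$ and $(t_k)_{k\ne j}$. Away from the nodes, it is a product.

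Write $t_j=e^{2\pi is_j}$. The collapsing map to $Y$ determines a marking of $X(t)$ up to Dehn twists along $M$. We choose these markings continuously in $s$, and write $X(s)\in\TT$ for the marked surface.

A \emph{stable differential} on $Y$ is a quadratic differential on the components, holomorphic except for poles of order at most two at the special points, whose leading coefficients agree on the two branches of each node. We use two standard facts \cite[Chapters X and XI]{ACG}.
\begin{itemize}
\item[(P1)] Every plumbing family is a universal local deformation of $Y$.
\item[(P2)] The spaces of holomorphic quadratic differentials on the smooth fibers extend to a holomorphic vector bundle near $t=0$. Its fiber at $0$ is the space of stable differentials.
\end{itemize}

By (P1), two plumbing families $X$ and $X'$ are related near $t=0$ by a unique isomorphism that extends the identity of $Y$. It covers a local biholomorphism $t\mapsto t'$. The $j$-th node persists exactly over $t_j=0$, so $t_j'/t_j$ is holomorphic and nonvanishing. Consequently
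\begin{equation}\label{transition}
X(s)=X'(s+h(t)),
\end{equation}
where $h=(h_1,\dots,h_d)$ is holomorphic near $t=0$.

For a quadratic differential $\phi$ on $X(t)$, set
\[
b_j(\phi)=\frac1{2\pi i}\oint_{|x_j|=r}\frac{\phi}{dx_j^2}\,x_j\,dx_j .
\]
On $Y$ these numbers are the leading coefficients at the nodes. On a sphere with three special points, the three leading coefficients can be prescribed arbitrarily and determine the differential. Hence $b=(b_1,\dots,b_d)$ trivializes the bundle in (P2) near $t=0$.

\part{Holonomy fibers near a noded surface}

\section{Plumbing of projective pairs of pants}\label{models}

Let $a\in\U^d$. Let $Q_a$ be the stable differential with leading coefficient $\delta(a_j)$ at the $j$-th node. Give each punctured component of $Y$ the projective structure whose Schwarzian, relative to the standard structure of the sphere, is $Q_a$. This is the projective structure of a hypergeometric equation.

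Fix a M\"obius coordinate $z$ centered at each special point. Since $a_j\notin\Z$, the method of Frobenius gives a unique local coordinate
\[
w=z+O(z^2)
\]
such that $w^{a_j}$ is a developing map. It depends holomorphically on $a$, and we call it the \emph{canonical coordinate}.

Let $X_a(t)$ be the plumbing family defined by the canonical coordinates. The gluing is projective, because $x_j^{a_j}=e^{2\pi i a_js_j}/y_j^{a_j}$. So $X_a(s)$ carries a projective structure, which we denote by $Z_a(s)$.

\begin{lemma}\label{holonomy}
The structures $Z_a(s)$ and $Z_a(s')$ have conjugate holonomies if and only if $a_j(s_j-s_j')\in\Z$ for every $j$.
\end{lemma}

\begin{proof}
We first show that the holonomy of each pair of pants has trivial centralizer. Otherwise its three peripheral loxodromics have the same fixed points, say $0$ and $\infty$. Then $df/f$ is a meromorphic $1$-form on the sphere. It has no zeros, since $f$ is a local homeomorphism, and it has a pole at each of the three special points. This is impossible.

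Passing from $s'$ to $s$ leaves the developing maps of the pairs of pants unchanged. It changes their gluing along $\ell_j$ by the map $z\mapsto e^{2\pi ia_j(s_j-s_j')}z$. If all these maps are trivial, then the holonomies agree.

Conversely, suppose that the holonomies are conjugate. Normalize them to agree on the stabilizer of one lifted pair of pants. The conjugating element centralizes the image of this stabilizer, so the two representations are equal. On the stabilizer of an adjacent pair of pants they differ by conjugation by the change of gluing. Hence this change is trivial.
\end{proof}

We abbreviate $(n_1/a_1,\dots,n_d/a_d)$ to $n/a$.

\begin{lemma}\label{graft}
\begin{itemize}
\item[(i)] The core circles of the necks of $Z_a(s)$ are admissible, and $\Gr_n(Z_a(s))=Z_a(s-n/a)$.
\item[(ii)] Let $M$ be admissible on $C$. Then there are $a\in\U^d$ and $s^0\in\C^d$ such that $\Gr_n(C)=Z_a(s^0-n/a)$ whenever all $n_j$ are large.
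\end{itemize}
\end{lemma}

\begin{proof}
We begin with (ii). Normalize $f$ so that the holonomy of $\ell_j$ fixes $0$ and $\infty$. Along $\ell_j$, the function $\log f$ increases by a constant $2\pi ia_j$ with $a_j\notin\R$. Orient $\ell_j$ so that $a_j\in\U$. Then $w=\exp(a_j^{-1}\log f)$ is a coordinate near $\ell_j$, and it maps $\ell_j$ to a Jordan curve $J$ around $0$. In this coordinate the torus used for grafting is $\C^*/\langle\mu_j\rangle$, where
\[
\mu_j=e^{-2\pi i/a_j},\qquad |\mu_j|<1.
\]
Thus grafting $n_j$ times inserts the annulus between $J$ and $\mu_j^{n_j}J$.

Cut $C$ along $M$. Cap the side of $\ell_j$ lying outside $J$ by the interior of $J$, with coordinate $x=w$. Cap the other side by the exterior of $J$, with coordinate $y=1/w$. Each pair of pants becomes a sphere with three special points, and its Schwarzian is $Q_a$. Up to constant factors, $x$ and $y$ are canonical coordinates. The surface $\Gr_n(C)$ is obtained by gluing with $xy=\mu_j^{n_j}$. So, for large $n$, it is the plumbed structure with $t_j=t_j^0\mu_j^{n_j}$, for some constants $t_j^0\neq0$.

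Choose $s^0$ so that $\Gr_n(C)=Z_a(s^0-n/a)$ holds, with markings, for one large $n$. For any other large $n$ we have $\Gr_n(C)=Z_a(s^0-n/a+k)$ with $k\in\Z^d$. Grafting preserves holonomy, so $a_jk_j\in\Z$ by Lemma~\ref{holonomy}. Since $a_j\notin\R$, we get $k=0$.

For (i), the map $x^{a_j}$ sends a lift of a core circle injectively onto a logarithmic spiral or a ray. So the circle is admissible, and the same computation applies for every $n\in\N^d$.
\end{proof}

\section{Bounds on Schwarzian derivatives}\label{bounds}

Let $C_X$ denote the Fuchsian structure on $X$, and let $\|\phi\|=\int_X|\phi|$.

\begin{lemma}[cf.~\cite{An}]\label{nehari}
Every projective structure $C$ on $X$ satisfies $\|C-C_X\|\le\frac32\Area(C)$.
\end{lemma}

\begin{proof}
The developing map of $C_X$ is univalent on every round disk of $\tilde C$. By the Kraus--Nehari inequality, $|C-C_X|$ is at most $3/2$ times the hyperbolic area form of that disk. Take the infimum over disks and integrate.
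\end{proof}

\begin{proposition}\label{size}
Fix $\rho$ and $X_0\in\TT$. There is a constant $c$ with the following property. If $C\in\PP_\rho$ lies on $X$, and there is a marking-preserving $\kappa$-quasiconformal map $X_0\to X$, then $\|C-C_X\|\le c\kappa$.
\end{proposition}

\begin{proof}
Give $X_0$ its hyperbolic metric, and fix a $\rho$-equivariant $\Lambda$-Lipschitz map $\beta_0\colon\tilde X_0\to\h^3$. Let $C\cong(\tau,L)$. Identify $\tau$ with $X_0$ by a marking-preserving homeomorphism that matches the two geodesic representatives of $L$.

The maps $\beta$ and $\beta_0$ are both $\rho$-equivariant, so they are at a finite distance $D$ from each other. Since $\beta$ is isometric on leaves, every leaf segment $I$ satisfies
\[
\length_\tau(I)\le\Lambda\length_{X_0}(I)+2D.
\]
Integrate this over all leaf segments of $\tau$-length $T$, using the product of arc length and the transverse measure. Dividing by $T$ and letting $T\to\infty$ gives $\length_\tau(L)\le\Lambda\length_{X_0}(L)$.

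Put $A_0=2\pi|\chi(S)|$. By the definition of extremal length, its quasi-invariance, and Theorem~\ref{tanigawa},
\[
\length_{X_0}(L)^2\le A_0\Ext_{X_0}(L)\le A_0\kappa\Ext_X(L)\le A_0\kappa\length_\tau(L).
\]
Therefore $\length_\tau(L)\le\Lambda^2A_0\kappa$. The proposition now follows from Theorem~\ref{tanigawa} and Lemma~\ref{nehari}.
\end{proof}

Since $\PP_\rho$ is closed and discrete, it follows that only finitely many of its elements lie over a compact subset of $\TT$.

\begin{lemma}\label{residues}
Fix $\rho$, a point $a^0\in\U^d$, and a sector in the coordinates of $X_{a^0}$. Then the numbers $b_j(C-Z_{a^0}(s))$ are bounded as $s$ ranges over the sector and $C$ ranges over the structures on $X_{a^0}(s)$ with holonomy $\rho$.
\end{lemma}

\begin{proof}
Write $X=X_{a^0}(s)$ and $Z=Z_{a^0}(s)$, and put $\sigma_j=s_j-\frac{1}{2\pi i}\log r^2$. In the sector, both $|\sigma_j|$ and $\Im\sigma_j$ are comparable to $|s|$.

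In the coordinate $\eta=\frac1{2\pi i}\log(x_j/r)$, the $j$-th neck is the cylinder $\{0\le\Im\eta\le\Im\sigma_j\}/\Z$, and $\frac1{2\pi i}\log(y_j/r)=\sigma_j-\eta$. Fix a base point $s^*$. Consider the real linear map that fixes $1$ and sends $\sigma_j^*$ to $\sigma_j$. Its dilatation is $O(|\sigma_j|^2/\Im\sigma_j)=O(|s|)$. These maps of the necks extend by the identity to a marking-preserving map $X_{a^0}(s^*)\to X$. By Proposition~\ref{size}, $\|C-C_X\|=O(|s|)$.

On a neck, $Z$ is developed by $\exp(2\pi ia_j^0\eta)$. So each point of the lifted neck has a round disk neighborhood of a fixed size in the coordinate $\eta$. The Thurston metric of $Z$ is therefore $O(|d\eta|)$ on the necks, and it is uniformly bounded elsewhere. By Lemma~\ref{nehari}, $\|Z-C_X\|=O(|s|)$.

Thus $\phi=C-Z$ has norm $O(|s|)$. On the other hand, integrating over the circles of the $j$-th neck gives $\|\phi\|\ge4\pi^2|b_j(\phi)|\Im\sigma_j$. Hence $b_j(\phi)$ is bounded.
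\end{proof}

\section{Proof of Theorem~\ref{lattice}}\label{classification}

Fix $a^0\in\U^d$. For $a\in\U^d$, let $h_a$ be the function in \eqref{transition} for which $X_{a^0}(s)=X_a(s+h_a(t))$.

\begin{proposition}\label{finite}
Let $\rho$ be loxodromic on the components of $M$, and fix a sector in the coordinates of $X_{a^0}$. Then there is a finite set $A\subset\U^d$ with the following property. If $s$ lies in the sector and $|s|$ is large, then every structure on $X_{a^0}(s)$ with holonomy $\rho$ equals $Z_a(s+h_a(t))$ for some $a\in A$.
\end{proposition}

\begin{proof}
The set
\[
E=\{\,a\in\U^d : 4\cos^2\pi a_j=\tr^2\rho(\ell_j)\text{ for all }j\,\}
\]
is discrete, hence countable. Let $s^\nu\to\infty$ in the sector, and let $C_\nu\in\PP_\rho$ lie on $X_{a^0}(s^\nu)$. It suffices to show that infinitely many $C_\nu$ have the stated form for a single $a\in E$. Indeed, if the proposition failed, we could choose $C_\nu$ to avoid the first $\nu$ elements of $E$.

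We have $t^\nu\to0$. By Lemma~\ref{residues}, we may assume that $b(C_\nu-Z_{a^0}(s^\nu))$ converges to some $b^\infty$. By (P2), the structures $C_\nu$ converge on compact subsets of $Y$ minus its nodes. The Schwarzian of the limit is the stable differential with leading coefficients $\delta(a_j^0)+b_j^\infty$. Write these coefficients as $\delta(a_j)$. The holonomy around the circle $|x_j|=r$ also converges, so $4\cos^2\pi a_j=\tr^2\rho(\ell_j)$. In particular $a_j\notin\R$, and we may choose the signs so that $a\in E$.

Now let $(a',t')$ vary near $(a,0)$. The curves $X_{a'}(t')$ form a holomorphic deformation of $Y$. By (P1), there are a holomorphic map $\theta(a',t')$ and a holomorphic family of isomorphisms
\[
X_{a'}(t')\cong X_{a^0}(\theta(a',t')),
\]
which are the identity for $t'=0$. Using these isomorphisms to compare the two plumbed projective structures, set
\[
\Psi(a',t')=\bigl(\theta(a',t'),\ b(Z_{a'}-Z_{a^0})\bigr).
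\]
The integrals that define $b$ are taken away from the nodes. So $\Psi$ is holomorphic on a full neighborhood of $(a,0)$. Moreover,
\[
\Psi(a',0)=\bigl(0,\ (\delta(a'_j)-\delta(a^0_j))_j\bigr).
\]
The derivative of $\delta$ at $a_j$ is $-a_j\ne0$, and $\partial\theta/\partial t'$ is invertible by (P1). Hence $\Psi$ is a local biholomorphism sending $(a,0)$ to $(0,b^\infty)$.

A projective structure on $X_{a^0}(t)$ is determined by $t$ and $b$. So, for large $\nu$, the structure $C_\nu$ is a plumbed structure with exponents $a^\nu$, where $a^\nu\to a$. Its holonomy is $\rho$, so $a^\nu\in E$. Since $E$ is discrete, $a^\nu=a$ for large $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Bounded parts of a sector support only finitely many elements of $\PP_\rho$. By \eqref{transition}, we may therefore assume that the sector is given in the coordinates of $X_{a^0}$. By Proposition~\ref{finite}, all but finitely many of the structures in question have the form $Z_a(s)$ with $a\in A$.

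For each $a\in A$, the family $Z_a(s)$ is defined on a product of half-planes $\Im s_j>R_a$. By Lemma~\ref{holonomy}, the set of those $s$ for which its holonomy is $\rho$ is either empty or of the form $\{s^0-n/a:n\in\N^d\}$. Take for the $C_k$ the structures $Z_a(s^0)$ that arise in this way, and apply Lemma~\ref{graft}(i).
\end{proof}

\part{Rigidity of holonomy fibers}

\section{Common points of two lattices}\label{common}

\begin{proposition}\label{coincidence}
Let $a,a'\in\U^d$ and $s^0,s^1\in\C^d$, and let $h=(h_1,\dots,h_d)$ be holomorphic near $0\in\C^d$. Put $s(n)=s^0-n/a$ and $t_j(n)=e^{2\pi is_j(n)}$. Let $B\subset\N^d$ be a set of positive upper density contained in a cone $\{n:n_k\le Kn_j\text{ for all }j,k\}$. Suppose that
\[
a_j'\bigl(s_j(n)+h_j(t(n))-s_j^1\bigr)\in\Z\qquad(n\in B,\ 1\le j\le d).
\]
Then every ratio $a_j'/a_j$ is rational, and $h$ is constant.
\end{proposition}

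\begin{proof}
Fix $j$, and put $\alpha=-a_j'/a_j$ and $H=a_j'(h_j-h_j(0))$. For some constant $\gamma$, the hypothesis reads
\begin{equation}\label{integer}
\alpha n_j+\gamma+H(t(n))\in\Z\qquad(n\in B).
\end{equation}
As $n\to\infty$ in the cone, $t(n)\to0$, and so $H(t(n))\to0$.

Since $B$ has positive upper density, there is an integer $v>0$ such that both $n$ and $n+ve_j$ lie in $B$ for infinitely many $n$. Here $e_j$ is the $j$-th basis vector. Subtracting the two instances of \eqref{integer} and letting $n\to\infty$ gives $\alpha v\in\Z$. Thus $\alpha$ is rational, and $\alpha n_j+\gamma$ takes finitely many values modulo $\Z$. By \eqref{integer}, $H(t(n))=0$ for all but finitely many $n\in B$.

Suppose that $H\not\equiv0$. The exponents occurring in its power series have finitely many minimal elements for the product order on $\N^d$. Hence
\[
H(t)=\sum_{m\in I}t^mH_m(t),
\]
where $I$ is finite and each $H_m$ is holomorphic with $H_m(0)\ne0$. If $t$ is small, has nonzero coordinates, and satisfies $H(t)=0$, then the two largest terms of this sum have comparable size. So every large $n\in B$ satisfies
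\[
\Bigl|\sum_k(m_k-m_k')\,\Im(-1/a_k)\,n_k\Bigr|\le c
\]
for some distinct $m,m'\in I$, with $c$ independent of $n$. Each of these finitely many linear forms is nonzero. Thus $B$ lies within a bounded distance of finitely many hyperplanes, and it has density zero. This is a contradiction.
\end{proof}

\section{Linear changes of plumbing coordinates}\label{linear}

Fix $a\in\U^d$. At a special point of $Y$, we expand quadratic differentials in the canonical coordinate of $a$:
\[
\psi=(\psi_0+\psi_1w+\psi_2w^2+\cdots)\frac{dw^2}{w^2}.
\]
For a component $V$ of $Y$, let $\mathcal Q(V)$ be the three-dimensional space of quadratic differentials on $V$ with poles of order at most two at the special points and no other poles. Its elements are the sections of a line bundle of degree two. So, at each special point,
\begin{equation}\label{jets}
\psi\mapsto(\psi_0,\psi_1,\psi_2)\quad\text{is an isomorphism }\mathcal Q(V)\to\C^3.
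\end{equation}

\begin{lemma}\label{pants}
If $\psi\in\mathcal Q(V)$ has $\psi_1=\psi_2=0$ at all three special points, then $\psi=0$.
\end{lemma}

\begin{proof}
Let $\delta_1,\delta_2,\delta_3$ be the leading coefficients of $Q_a$ on $V$. They are nonzero, since the exponents are not real. Let $c_1,c_2,c_3$ be the leading coefficients of $\psi$. Choose a M\"obius coordinate $z$ in which the three special points are $0,1,-1$. Then
\begin{align*}
\psi&=\frac{c_1+2(c_2-c_3)z+(2c_2+2c_3-c_1)z^2}{(1-z^2)^2}\,\frac{dz^2}{z^2}\\
&=\bigl(c_1+2(c_2-c_3)z+(c_1+2c_2+2c_3)z^2+\cdots\bigr)\frac{dz^2}{z^2},
\end{align*}
and the same formula gives $Q_a$. By the chain rule for the Schwarzian,
\begin{equation}\label{chain}
Q_a=\delta_1\frac{dw^2}{w^2}+\{w,z\}\,dz^2
\end{equation}
near $0$, and the last term is holomorphic. So $(Q_a)_1=0$. Therefore $\psi_1=0$ at the first point exactly when $\psi-(c_1/\delta_1)Q_a$ has no pole there. With $\lambda_k=c_k/\delta_k$, this condition is
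\[
\delta_2(\lambda_2-\lambda_1)=\delta_3(\lambda_3-\lambda_1).
\]
Write $\lambda_2-\lambda_1=\delta_3\kappa$ and $\lambda_3-\lambda_1=\delta_2\kappa$. The conditions at the other two points become
\[
(\delta_1+\delta_2-\delta_3)\kappa=0,\qquad(\delta_1-\delta_2+\delta_3)\kappa=0.
\]
Their sum gives $\kappa=0$. Thus $\psi$ is a multiple of $Q_a$.

It remains to show that $(Q_a)_2\neq0$ at some special point. Suppose that it vanishes at the first point. By \eqref{chain}, $\{w,z\}(0)=0$. So $w$ is a constant multiple of $z/(1-mz)+O(z^4)$ for some $m$, and
\[
Q_a=\delta_1(1+2mz+3m^2z^2+\cdots)\frac{dz^2}{z^2}.
\]
Comparing coefficients and eliminating $m$, we find that
\[
G_1:=\delta_1^2+2\delta_1(\delta_2+\delta_3)-3(\delta_2-\delta_3)^2
\]
vanishes. Define $G_2$ and $G_3$ by symmetry, and suppose that all three vanish. We have
\[
G_1-G_2=4(\delta_1-\delta_2)(\delta_1+\delta_2-\delta_3).
\]
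If the $\delta_k$ are not all equal, then one of them, say $\delta_1$, differs from both others. Then $\delta_1+\delta_2=\delta_3$ and $\delta_1+\delta_3=\delta_2$, so $\delta_1=0$. If they are all equal, then $G_1=5\delta_1^2$, and again $\delta_1=0$. Both cases are impossible.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that the components of $M$ are non-separating. Let $a'\in\U^d$ satisfy $a_j'/a_j\in\R$ for all $j$. If the function $h$ in $X_a(s)=X_{a'}(s+h(t))$ is constant, then $a'=a$.
\end{proposition}

\begin{proof}
Let $F$ be the isomorphism from the family $X_a$ to the family $X_{a'}$ that extends the identity of $Y$. By hypothesis, it covers a map of the form $t_j'=c_jt_j$. Put $\phi=Q_{a'}-Q_a$. We show that $\phi_1=\phi_2=0$ at every special point. Lemma~\ref{pants} then gives $\phi=0$, and hence $a'=a$.

\emph{Step 1: the form of $F$ at a node.}
Let $x,y$ and $x',y'$ be the canonical coordinates at the $j$-th node for $a$ and for $a'$. The map $F$ preserves each of the two local branches of the divisor $t_j=0$. So $(x'\circ F)/x$ and $(y'\circ F)/y$ are holomorphic and nonvanishing, and their product is $c_j$. By the normalization of canonical coordinates, both equal $1$ at the node of $Y$. Thus $c_j=1$, and
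\begin{equation}\label{node}
x'\circ F=xe^{u},\qquad y'\circ F=ye^{-u},
\end{equation}
where $u$ is holomorphic in $x$, $y$ and $(t_l)_{l\ne j}$ and vanishes at the origin.

From now on, open only the $j$-th node: set $t_l=0$ for $l\ne j$, and write $t=t_j$. At this node, expand $u=\sum u_{pq}x^py^q$. On compact subsets of $Y$ minus its nodes, $F$ is a holomorphic family of maps $F_t$ into $Y$ with $F_0=\mathrm{id}$. By \eqref{node},
\begin{equation}\label{expansion}
\begin{aligned}
\log x'\circ F_t-\log x'&=\sum_{q\ge1}t^q\sum_{p\ge0}u_{pq}x^{p-q},\\
\log y'\circ F_t-\log y'&=-\sum_{p\ge1}t^p\sum_{q\ge0}u_{pq}y^{q-p}.
\end{aligned}
\end{equation}

\emph{Step 2: a residue identity.}
Suppose that $F_t=\mathrm{id}+O(t^k)$ for some $k\ge1$; this holds for $k=1$. The coefficient of $t^k$ is then a holomorphic vector field $\xi$ on $Y$ minus its nodes. By \eqref{expansion}, $u_{pq}=0$ whenever $1\le p<k$ or $1\le q<k$. Put $\ep_x=u_{k0}$ and $\ep_y=-u_{0k}$. On $Y$ we have
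\begin{equation}\label{mismatch}
\log\frac{x'}{x}=\ep_xx^k+O(x^{k+1}),\qquad
\log\frac{y'}{y}=\ep_yy^k+O(y^{k+1}).
\end{equation}
By \eqref{expansion},
\begin{align*}
\xi(\log x')&=-\ep_yx^{-k}+u_{kk}+O(x),\\
\xi(\log y')&=-\ep_xy^{-k}-u_{kk}+O(y).
\end{align*}
Using \eqref{mismatch}, we obtain
\begin{equation}\label{field}
\begin{aligned}
\xi&=\bigl(-\ep_yx^{-k}+u_{kk}+k\ep_x\ep_y+O(x)\bigr)\,x\partial_x,\\
\xi&=\bigl(-\ep_xy^{-k}-u_{kk}+k\ep_x\ep_y+O(y)\bigr)\,y\partial_y.
\end{aligned}
\end{equation}
At every other node, \eqref{node} shows that $F_t$ fixes the two special points with reciprocal multipliers. So $\xi$ is holomorphic at those points and vanishes there with opposite derivatives.

Let $\psi$ be a stable differential, and apply the residue theorem to the $1$-form $\xi\psi$ on all components. The contributions of the other nodes cancel in pairs. Let $\psi_k^x$ and $\psi_k^y$ be the $k$-th coefficients of $\psi$ on the two branches of the $j$-th node, and let $\psi_0$ be their common leading coefficient. Then
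\begin{equation}\label{identity}
\ep_y\psi_k^x+\ep_x\psi_k^y=2k\ep_x\ep_y\psi_0 .
\end{equation}

\emph{Step 3: the product $\ep_x\ep_y$ vanishes.}
Write $\delta=\delta(a_j)$ and $\delta'=\delta(a_j')$. On the $x$-branch,
\[
\phi=\delta'\Bigl(\frac{dx'}{x'}\Bigr)^2+\{x',x\}\,dx^2-\delta\Bigl(\frac{dx}{x}\Bigr)^2 .
\]
By \eqref{mismatch}, it follows that
\begin{equation}\label{phi}
\phi_0=\delta'-\delta,\qquad\phi_k^x=k\ep_x(2\delta'+k^2-1),
\end{equation}
and similarly on the $y$-branch. Taking $\psi=\phi$ in \eqref{identity} gives
\[
0=\ep_x\ep_y(\delta+\delta'+k^2-1)=\ep_x\ep_y\Bigl(k^2-\frac{a_j^2+(a_j')^2}{2}\Bigr).
\]
Since $a_j'/a_j$ is real, $a_j^2+(a_j')^2$ is a positive multiple of $a_j^2$. It is not a positive real number, because $a_j\notin\R$. Therefore $\ep_x\ep_y=0$.

\emph{Step 4: conclusion.}
Let $k\le2$, and say $\ep_x=0$. Then \eqref{identity} gives $\ep_y\psi_k^x=0$ for every stable differential $\psi$. Let $V$ be the component containing the $x$-branch. Since no loop of $M$ separates, the special points of $V$ lie on three different nodes. So every element of $\mathcal Q(V)$ extends to a stable differential. By \eqref{jets}, we can arrange $\psi_k^x\ne0$, and hence $\ep_y=0$.

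By \eqref{field}, $\xi$ is now holomorphic on every component and vanishes at its three special points. So $\xi=0$, and $F_t=\mathrm{id}+O(t^{k+1})$. We may therefore apply Steps 2--4 first with $k=1$ and then with $k=2$. By \eqref{phi}, $\phi_1=\phi_2=0$ on both branches of the $j$-th node. Since $j$ was arbitrary, the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{density} and~\ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{density}]
Suppose that $B=\{n:\gr_n(C)\in\TT_{\rho'}\}$ has positive upper density. The density of the cone $\{n:n_k\le Kn_j\text{ for all }j,k\}$ tends to $1$ as $K\to\infty$. So we may replace $B$ by its intersection with such a cone. We may also discard finitely many of its elements.

By Lemma~\ref{graft}(ii), $\Gr_n(C)=Z_a(s(n))$ for $n\in B$, where $s(n)=s^0-n/a$. These points lie in a sector. Apply Proposition~\ref{finite} to $\rho'$, with $a^0=a$. After passing to a subset of $B$ of positive upper density, there is a single $a'\in\U^d$ such that
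\[
Z_{a'}\bigl(s(n)+h_{a'}(t(n))\bigr)
\]
has holonomy $\rho'$ for every $n\in B$.

By Lemma~\ref{holonomy}, the hypothesis of Proposition~\ref{coincidence} holds. Hence the ratios $a_j'/a_j$ are rational and $h_{a'}$ is constant. Proposition~\ref{rigid} gives $a'=a$, and so $h_{a'}=0$. The displayed structure is therefore $Z_a(s(n))=\Gr_n(C)$, whose holonomy is $\rho$. Thus $\rho'$ is conjugate to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{baba}, there are $C'\in\PP_{\rho'}$ and a nonempty open set $U'\subset\PML$ such that every multiloop in $U'$ is admissible on $C'$ up to isotopy. By the same theorem, there is $C\in\PP_\rho$ whose lamination lies in $U'$. There is then a nonempty open set $U\subset U'$ in which every multiloop is admissible on $C$ up to isotopy.

The mapping class group acts minimally on $\PML$ \cite[Expos\'e~6]{FLP}. So $U$ contains a maximal multiloop $M$ with non-separating components. It is admissible on $C$. Its components are loxodromic for $\rho'$, because they are admissible on $C'$.

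As $n\to\infty$ in a cone $\{n:n_k\le 2n_j\text{ for all }j,k\}$, the surfaces $\gr_n(C)\in\TT_\rho$ leave every compact set, by Lemma~\ref{graft}. Hence $\gr_n(C)\in\TT_{\rho'}$ for all but finitely many $n$ in this cone, which has positive density. By Theorem~\ref{density}, $\rho$ and $\rho'$ are conjugate.
\end{proof}

\end{document}
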